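\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\setlist[enumerate]{label=(\roman*),itemsep=1mm,topsep=1mm}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cM}{\mathcal{M}}
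\newcommand{\indist}{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand{\eqd}{\overset{\mathrm{d}}{=}}
\DeclareMathOperator{\GEV}{GEV}
\DeclareMathOperator{\Aff}{Aff}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\sffamily\bfseries\LARGE The Extremal Types Theorem\\[2mm] for Stationary Random Fields\par}
\bigskip
{\sffamily Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
All limit laws of affinely normalized maxima over growing cubes are determined for stationary random fields on $\IZ^d$, $d\ge2$. No mixing condition is imposed, and nothing is assumed about the margin or the normalizing constants. If maxima over neighboring cubes are asymptotically equal, every law can occur. Otherwise the possible limits are exactly the laws $\psi(-\log H)$, where $H$ is a generalized extreme value distribution and $\psi$ is convex. These are mixtures of generalized Pareto distributions, and each is attained by a factor of an iid field. The construction rests on a planar field, built on a random quadtree, whose maximum over every $n\times n$ square is exactly a unit exponential variable plus $\frac12\log n$. No stationary sequence behaves like this, even asymptotically. As a consequence, the distortion functions generated by copula diagonals of stationary fields are characterized. When the same limit is required over all convex regions under an iid normalization, the possible limits are exactly those with $\psi$ completely monotone.
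\end{abstract}

\noindent{\sffamily\bfseries Keywords}\\
copula diagonal, distortion function, extremal types theorem, generalized Pareto distribution, long-range dependence, maxima, random field

\smallskip
\noindent{\sffamily\bfseries MSC2020}\\
60G70, 60G60, 62H05

\section{Introduction}

Let $(X_i,\ i\in\IZ^d)$ be a strictly stationary real-valued random field, and let $M_n$ be its maximum over the cube $Q_n=\{0,\dots,n-1\}^d$. This article asks which nondegenerate laws $G$ can appear in
\begin{align}\label{eq:central}
\frac{M_n-b_n}{a_n}\indist G
\end{align}
for some constants $a_n>0$ and $b_n\in\IR$.

For iid variables the answer is the extremal types theorem of \citet{FT1928} and \citet{Gnedenko1943}. The limit must be a generalized extreme value distribution, that is, a member of the class $\GEV$ of distribution functions
\begin{align}\label{eq:gev}
H(x)=\exp\bigl[-\{1+\xi(x-\mu)/\sigma\}^{-1/\xi}\bigr],\qquad 1+\xi(x-\mu)/\sigma>0,
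\end{align}
where $\xi,\mu\in\IR$, $\sigma>0$, and the case $\xi=0$ is understood as a limit.

We answer the question in every dimension $d\ge2$, assuming nothing beyond stationarity. There are two regimes. In the first, $(M_{2n}-M_n)/a_n\to0$ in probability, so that enlarging the cube has no visible effect on the maximum; here every $G$ occurs. In the second, which comprises all other cases, the possible limits are exactly the laws
\begin{align}\label{eq:answer}
G=\psi(-\log H),\qquad H\in\GEV,\quad \psi\ \text{convex}.
\end{align}
These are mixtures of generalized Pareto distributions. The question matters for spatial and spatio-temporal data, where extrapolation from block maxima is usually justified by a mixing condition that is hard to check. Formula \eqref{eq:answer} is what remains of that justification when the condition is dropped.

Most of the literature on dependent maxima gives conditions under which the limit is still in $\GEV$. For sequences this goes back to \citet{Loynes1965} and \citet{Leadbetter1974}; for fields, see \citet{LR1998} and \citet{JRS2021}. Other limits have been found in particular models with long-range dependence. Examples are exchangeable sequences \citep{Berman1962b}, Archimedean copulas \citep{Wuthrich2004}, strongly correlated Gaussian sequences and fields \citep{MY1975,LM2026}, and stable random fields \citep{CS2020}.

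Our starting point is the general framework of \citet{HHN2024}. They consider the diagonal $\delta_n$ of the copula of the variables that enter the maximum, and assume that $\delta_n(u^{1/r_n})$ converges to a distortion function $D(u)$ for some rate $r_n\to\infty$. Under further conditions on the margin or on the rate, the limit in \eqref{eq:central} is then $D\circ H$ with $H\in\GEV$. Their results do not say which functions $D$ are possible. They also point out that the equicorrelated normal sequence of \citet{Berman1962a} lies outside their framework, and they ask for a unified theory. For stationary fields, we show that the form $D\circ H$ is automatic outside the first regime, that Berman's example belongs to the first regime, and that the admissible $D$ can be listed.

Two general one-dimensional results are close to ours. \citet{OTV1990} showed that the limits of stationary sequences, viewed as random sup measures, are the stationary self-similar ones. This mode of convergence forces the normalizing constants to vary regularly. \citet{KL2005} characterized the limit laws of hitting times, along sequences of target sets that may be chosen independently of each other, by a concavity condition. In dimension one and with regular normalization, convexity of $\psi$ is therefore a familiar necessary condition. The converse is the delicate part, because in \eqref{eq:central} the exceedance sets are nested and all $n$ must be handled by one field. Indeed, we show that the converse fails for $d=1$. We know of no earlier classification for $d\ge2$.

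Our first main result (Theorem~\ref{thm:types}) states that \eqref{eq:answer} is necessary in the second regime, in every dimension and for arbitrary normalizing constants. Our second main result (Theorem~\ref{thm:converse}) is the converse for $d\ge2$. Both are in Section~\ref{sec:limits}. Section~\ref{sec:fields} constructs the fields behind the converse and characterizes the distortion functions. Section~\ref{sec:convex} replaces cubes by general convex regions, and Section~\ref{sec:conclusion} concludes. Proofs are collected in the appendices.

\section{Limit laws of maxima over cubes}\label{sec:limits}

We identify a law on $\IR$ with its distribution function. Let $\Aff$ be the group of increasing affine maps of $\IR$, and write $AG$ for the image of the law $G$ under $A\in\Aff$. An inequality such as $AG\le cG$ is meant as an inequality between measures. Throughout, $E$ is a unit exponential variable, independent of the other variables in the same expression.

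With $H$ as in \eqref{eq:gev} we associate the function
\begin{align*}
h(x)=\mu+\sigma(\e^{\xi x}-1)/\xi,
\end{align*}
read as $\mu+\sigma x$ if $\xi=0$. It maps $\IR$ onto the interval $I_H=\{0<H<1\}$ and satisfies $H\{h(x)\}=\exp(-\e^{-x})$. We extend $h$ to $[-\infty,\infty]$ by continuity. The relation $\phi_s\{h(x)\}=h(x+s)$ defines a one-parameter group $(\phi_s,\ s\in\IR)$ in $\Aff$.

\begin{definition}\label{def:pareto}
A nondegenerate law $G$ on $\IR$ is a \emph{Pareto mixture}, with respect to $H\in\GEV$, if it is the law of $h(Y+E)$ for some random variable $Y$ with values in $[-\infty,\infty]$ such that $h(Y)$ is almost surely finite.
\end{definition}

Given $Y=y\in\IR$, the variable $h(Y+E)$ is generalized Pareto with shape $\xi$, location $h(y)$ and scale $\sigma\e^{\xi y}$. An infinite value of $Y$ produces an atom at the finite endpoint of $I_H$. The next result makes \eqref{eq:answer} precise.

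\begin{proposition}\label{prop:equiv}
Let $H\in\GEV$ and let $G$ be a nondegenerate law concentrated on the closure of $I_H$. The following are equivalent.
\begin{enumerate}
\item $G$ is a Pareto mixture with respect to $H$.
\item $G(x)=\psi\{-\log H(x)\}$ for all $x\in I_H$, where $\psi\colon(0,\infty)\to[0,1]$ is convex.
\item $\phi_sG\le\e^sG$ for all $s\ge0$.
\end{enumerate}
\end{proposition}

The two regimes can be told apart by the normalizing constants.

\begin{definition}\label{def:slow}
The normalization in \eqref{eq:central} is \emph{slowly varying} if $a_{2n}/a_n\to1$ and $(b_{2n}-b_n)/a_n\to0$.
\end{definition}

\begin{remark}\label{rem:slow}
Under \eqref{eq:central}, the normalization is slowly varying if and only if $(M_{2n}-M_n)/a_n\to0$ in probability. To see this, put $Z_n=(M_n-b_n)/a_n$ and $Z_n'=(M_{2n}-b_n)/a_n$. By the convergence to types theorem, slow variation means that $Z_n'$ also converges to $G$. Since $Z_n\le Z_n'$, this gives $\E|\arctan Z_n'-\arctan Z_n|\to0$, and hence $Z_n'-Z_n\to0$ in probability by tightness. The converse is clear. By stationarity, the maxima over two adjacent cubes of side $n$ then differ by $o(a_n)$ in probability. Ruling out slow variation is thus a very weak requirement on the dependence.
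\end{remark}

Stationarity enters our first theorem only through the following inequality. It is an analogue, for laws of maxima, of the inequality of \citet{Kneser1951} for volumes of parallel sets. Related bounds for the location of the maximum of a stationary process are due to \citet{SS2013}.

\begin{lemma}\label{lem:dom}
Let $P_n$ be the law of $M_n$ for a stationary field on $\IZ^d$. Then $P_n\le(n/m)^dP_m$ whenever $m\le n$.
\end{lemma}

\begin{theorem}[Extremal types]\label{thm:types}
Let $d\ge1$, and suppose that a stationary field on $\IZ^d$ satisfies \eqref{eq:central} with $G$ nondegenerate. If the normalization is not slowly varying, then $G$ is a Pareto mixture with respect to some $H\in\GEV$. If in addition $a_n$ does not depend on $n$, one can take $\xi=0$.
\end{theorem}

Recall that a field is a \emph{factor of iid} if $X_i=f(\varepsilon_{i+j},\ j\in\IZ^d)$ for a measurable $f$ and iid random elements $(\varepsilon_j)$. Such a field is stationary, ergodic, and mixing in the sense of ergodic theory.

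\begin{theorem}[Converse]\label{thm:converse}
Let $d\ge2$.
\begin{enumerate}
\item Let $G$ be a Pareto mixture with respect to $H$, and define $a_n,b_n$ by $a_nx+b_n=\phi_{(\log n)/2}(x)$. This normalization is not slowly varying. There is a stationary field on $\IZ^d$ such that $(M_n-b_n)/a_n$ has law $G$ for every $n$. There is also a factor of iid with continuous margin that satisfies \eqref{eq:central} with these constants.
\item For every nondegenerate law $G$ there is a factor of iid with continuous margin that satisfies \eqref{eq:central} with a slowly varying normalization.
\end{enumerate}
\end{theorem}

Together, the two theorems classify the limit laws for $d\ge2$. They also show that the class is the same in all these dimensions, and that it does not shrink if the field is required to be mixing.

\begin{example}
By Proposition~\ref{prop:equiv}, the Pareto mixtures with $\xi=0$ are the laws with a density $g$ such that $\e^{x/\sigma}g(x)$ is nondecreasing for some $\sigma>0$. The exponential, logistic, Laplace, lognormal and Student laws are of this kind, and the uniform law is a Pareto mixture with $\xi=-1$. All of them are limit laws in the second regime. Laws with a disconnected support, or with an atom in the interior of the support, are not.
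\end{example}

\begin{example}
The normal law is not a Pareto mixture: its support forces $\xi=0$, and $\e^{x/\sigma-x^2/2}$ is never nondecreasing. By Theorem~\ref{thm:types}, a normal limit can therefore only arise under slow variation. This applies to the Gaussian limits of \citet{MY1975} and, in the stationary case, of \citet{LM2026}. It also applies to the equicorrelated sequence of \citet{Berman1962a}, discussed in \citet[Section~6]{HHN2024}.
\end{example}

\section{Fields with a prescribed limit law}\label{sec:fields}

\subsection{A field whose maxima are exactly exponential}\label{sec:tree}

We first define a random system of dyadic squares in $\IR^2$. Shift the grid of unit squares by a uniform vector in $[0,1)^2$, and obtain the smaller squares by repeated subdivision. For $k=0,1,\dots$, group the squares of side $2^k$ into squares of side $2^{k+1}$ in one of the four possible ways, chosen uniformly and independently. The law of this system is invariant under translations of $\IR^2$ and under dilation by $2$. Finally, dilate the whole system by $2^U$, where $U$ is independent and uniform on $[0,1]$. Randomly scaled nested lattices were used to build self-similar processes by \citet{OV1985}; see also \citet{OTV1990}.

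Now join the center of each dyadic square to the centers of its four children. If the square has side $\ell$, let a height decrease linearly from $\ell$ to $\ell/2$ along these four segments. Formally, for a dyadic square $S$ with center $c$ and side $\ell$, and for $0<x\le\ell$, consider the diagonal cross
\begin{align*}
C(S,x)=\bigl\{c+(\pm s,\pm s):0\le s\le\min\{\ell/4,(\ell-x)/2\}\bigr\},
\end{align*}
where all four choices of signs are allowed. Let $\Xi_x$ be the union of $C(S,x)$ over all dyadic squares of side at least $x$; see Figure~\ref{fig:tree}. These sets decrease in $x$. For a closed square $K$, put
\begin{align*}
\cM(K)=\sup\{x>0:\Xi_x\cap K\ne\emptyset\}.
\end{align*}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.6]
\draw[black!20] (0,0) grid (8,8);
\foreach \a in {0,...,7}{\foreach \b in {0,...,7}{
  \draw (\a+0.4,\b+0.4)--++(0.2,0.2) (\a+0.4,\b+0.6)--++(0.2,-0.2);}}
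\foreach \a in {1,3,5,7}{\foreach \b in {1,3,5,7}{
  \draw[thick] (\a-0.5,\b-0.5)--++(1,1) (\a-0.5,\b+0.5)--++(1,-1);}}
\foreach \a in {2,6}{\foreach \b in {2,6}{
  \draw[thick] (\a-1,\b-1)--++(2,2) (\a-1,\b+1)--++(2,-2);}}
\draw[thick] (2,2)--(6,6) (2,6)--(6,2);
\end{tikzpicture}
\caption{The crosses $C(S,0.8)$ of a dyadic square of side $8$ and of its descendants.}\label{fig:tree}
\end{figure}

\begin{theorem}\label{thm:gauss}
For every closed axis-parallel square $K$ of side $t>0$,
\begin{align*}
\Prob\{\cM(K)>x\}=\log_2(1+t/x),\qquad x\ge t.
\end{align*}
\end{theorem}

In other words, $t/\cM(K)$ follows the Gauss distribution known from continued fractions. What we need is that the density of $\log\{\cM(K)/t\}$ jumps at zero and decreases at an exponential rate from there on. This allows us to turn it into an exponential density by an independent shift.

\begin{corollary}\label{cor:exp}
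For every $d\ge2$ there is a stationary field $(X_i^*)$ on $\IZ^d$ whose maxima satisfy
\begin{align*}
M_n^*\eqd\tfrac12\log n+E\qquad\text{for all }n\in\IN.
\end{align*}
\end{corollary}

The second dimension cannot be dispensed with, even if one asks only for convergence and allows arbitrary constants.

\begin{proposition}\label{prop:dimone}
If a stationary sequence ($d=1$) satisfies \eqref{eq:central} with $G$ the unit exponential law, then the normalization is slowly varying.
\end{proposition}

\begin{remark}\label{rem:speed}
Suppose that $M_n-\kappa\log n\indist E$. Lemma~\ref{lem:dom} gives $\kappa\le d$, and this is the right order of magnitude. Indeed, let $k=\lfloor d/2\rfloor$ and take independent planar copies $X^{*1},\dots,X^{*k}$ of the field in Corollary~\ref{cor:exp}. The field $X_i=k\min_{j\le k}X^{*j}_{(i_{2j-1},i_{2j})}$ satisfies $M_n\eqd(k/2)\log n+E$, because the $k$ pairs of coordinates can be optimized separately.
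\end{remark}

\subsection{Factors of iid and their distortion functions}

The field $h(Y+X_i^*)$ realizes a given Pareto mixture, but it is not ergodic. To obtain a factor of iid, we use a separate field for each range of heights and switch from one to the next at a random height. Constructions in stages are a standard way of producing ergodic processes with a prescribed limit law; see, e.g., \citet{AW2018} for sums.

\begin{proposition}\label{prop:splice}
Let $d\ge2$ and $\rho\in(0,1)$, and let $Y_1,Y_2,\dots$ be random variables with $|Y_m|\le m$. Put $y_n=\frac12\log n$ and $m(n)=\lfloor y_n^{1/4}\rfloor$, and let $G^{(m)}$ be the law of $Y_m+E$. There are numbers $p_n\in[0,1]$ and a factor of iid on $\IZ^d$, with continuous margin and $\Prob(X_0>x)\sim\e^{-\rho x}$ as $x\to\infty$, such that the total variation distance between the law of $M_n-y_n$ and
\begin{align*}
p_nG^{(m(n))}+(1-p_n)G^{(m(n)+1)}
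\end{align*}
tends to zero.
\end{proposition}

The control of the margin lets us state the classification in the language of \citet{HHN2024}. For a stationary field with continuous margin $F$, let $\delta_n$ be the diagonal of the copula of $(X_i,\ i\in Q_n)$, so that $\Prob(M_n\le x)=\delta_n\{F(x)\}$. By a \emph{convex generator} we mean a continuous convex function $\psi\colon[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi(t)\to0$ as $t\to\infty$. These are the generators of bivariate Archimedean copulas; see \citet{MN2009}.

\begin{corollary}\label{cor:distortion}
Let $d\ge2$ and let $D$ be a continuous distribution function on $[0,1]$ with $D(0)=0$. The following are equivalent.
\begin{enumerate}
\item There are a stationary field on $\IZ^d$ with continuous margin and a rate $r_n\to\infty$ with $r_{2n}/r_n\not\to1$, such that $\delta_n(u^{1/r_n})\to D(u)$ for all $u\in(0,1)$.
\item There are a convex generator $\psi$ and $\rho\in(0,1]$ such that $D(u)=\psi\{(-\log u)^{1/\rho}\}$ for all $u\in(0,1)$.
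\end{enumerate}
If (ii) holds, the field in (i) can be chosen as a factor of iid with any prescribed continuous margin, and $r_n$ as a power of $n$.
\end{corollary}

The formula in (ii) is the one that \citet[Theorem~4.4]{HHN2024} derived for Archimax copulas. With $\psi$ ranging over all convex generators, it covers every stationary field whose rate is not slowly varying.

\section{Limit laws of maxima over convex regions}\label{sec:convex}

For iid variables, the law of the maximum depends on the region only through the number of sites. We now ask what follows if this remains true asymptotically. For a convex body $K\subset\IR^d$, let $N(K)$ be the number of lattice points in $K$ and $M(K)$ the maximum of the field over them. Let $\Gamma$ be a standard Gumbel variable.

\begin{theorem}\label{thm:convex}
Let $d\ge2$, and let $(a_N^*)$ and $(b_N^*)$ normalize the maxima of some iid sequence to the limit $H\in\GEV$. For a nondegenerate law $G$, the following are equivalent.
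\begin{enumerate}
\item There is a random field on $\IZ^d$ such that, for every convex body $K$,
\begin{align*}
\frac{M(nK)-b^*_{N(nK)}}{a^*_{N(nK)}}\indist G,\qquad n\to\infty.
\end{align*}
\item $G$ is concentrated on the closure of $I_H$, and $G=\psi(-\log H)$ on $I_H$ with $\psi$ completely monotone on $(0,\infty)$.
\item $G$ is the law of $h(Y+\Gamma)$, where $Y$ is independent of $\Gamma$ and takes values in $[-\infty,\infty]$.
\end{enumerate}
Stationarity is not assumed in (i), but the field can always be chosen exchangeable.
\end{theorem}

Passing from cubes to all convex regions thus replaces the exponential variable in Definition~\ref{def:pareto} by a Gumbel variable. Correspondingly, the generators of bivariate Archimedean copulas are replaced by those that work in every dimension \citep{Kimberling1974}. The resulting laws are the mixtures that \citet{Berman1962b} obtained for exchangeable sequences. The proof adapts the inclusion--exclusion argument behind the characterization of mixed Poisson processes by their void probabilities \citep{Kallenberg1973}.

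\section{Conclusion}\label{sec:conclusion}

For stationary fields in two or more dimensions, the limit laws of maxima over cubes fall into two regimes. Under a slowly varying normalization they are arbitrary. Under any other normalization they are exactly the Pareto mixtures, and neither ergodicity nor mixing in the ergodic-theoretic sense restricts them further. Asking for the same limit over all convex regions, under an iid normalization, reduces the class to the laws with a completely monotone generator.

Our classification concerns the law $G$ and not the pair consisting of $G$ and the normalizing constants. For instance, Remark~\ref{rem:speed} locates the largest $\kappa$ with $M_n-\kappa\log n\indist E$ only between $\lfloor d/2\rfloor/2$ and $d$. The construction in Section~\ref{sec:tree} also uses the geometry of squares, and we make no claim about maxima over Euclidean balls alone.

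\appendix

\section{Auxiliary results}

We use the convergence to types theorem \citep[Proposition~0.2]{Resnick1987} in the following form. If $G_k\to G$ and $A_kG_k\to G'$ weakly, with $A_k\in\Aff$ and $G,G'$ nondegenerate, then $A_k$ converges to the unique $A\in\Aff$ with $AG=G'$.

Suppose that \eqref{eq:central} holds for a stationary field. Write $T_n(x)=a_nx+b_n$ and, for $\lambda\ge0$,
\begin{align*}
\Sigma_\lambda=\{A\in\Aff: AG\le\e^\lambda G\ \text{and}\ AG\ \text{is stochastically at least as large as}\ G\}.
\end{align*}

\begin{lemma}\label{lem:semigroup}\mbox{}
\begin{enumerate}
\item The sets $\Sigma_\lambda$ are closed in $\Aff$, increase with $\lambda$, and satisfy $\Sigma_\lambda\Sigma_{\lambda'}\subseteq\Sigma_{\lambda+\lambda'}$. If $A_k\in\Sigma_{\lambda_k}$ and $\lambda_k\to0$, then $A_k\to\id$.
\item Let $m_k\le n_k$, $m_k\to\infty$ and $d\log(n_k/m_k)\to\lambda<\infty$. Then the sequence $T_{m_k}^{-1}T_{n_k}$ is relatively compact in $\Aff$, and its limit points lie in $\Sigma_\lambda$.
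\end{enumerate}
\end{lemma}

\begin{proof}
Inequalities between measures and the stochastic order are both preserved by weak limits and by increasing affine maps. This gives the first sentence of (i). If $A_k\in\Sigma_{\lambda_k}$ with $\lambda_k\to0$, then $A_kG\to G$ in total variation, so $A_k\to\id$ by convergence to types.

For (ii), put $G_n=T_n^{-1}P_n$ and $A_k=T_{m_k}^{-1}T_{n_k}$. By Lemma~\ref{lem:dom},
\begin{align*}
A_kG_{n_k}=T_{m_k}^{-1}P_{n_k}\le(n_k/m_k)^dG_{m_k}.
\end{align*}
Moreover, $A_kG_{n_k}$ is stochastically at least as large as $G_{m_k}$, because $M_{n_k}\ge M_{m_k}$. Hence $(A_kG_{n_k})$ is tight, and each of its limit points $G'$ satisfies $G'\le\e^\lambda G$ and is stochastically at least as large as $G$. Let $p<1$ be the largest mass that $G$ gives to a point. If $\e^\lambda p<1$, then $G'$ is nondegenerate, and convergence to types gives (ii). For general $\lambda$, insert a fixed number of integers between $m_k$ and $n_k$ so that the previous case applies to each consecutive pair, and use (i).
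\end{proof}

The next lemma concerns the dyadic system of Section~\ref{sec:tree} before the final dilation, so that the side lengths are integer powers of $2$.

\begin{lemma}\label{lem:void}
For this system, let $1/2<x\le1$ and $0<t\le x$. The probability that a given closed axis-parallel square $K$ of side $t$ misses $\Xi_x$ is
\begin{align*}
V(t,x)=1-(1-x+t)^2+(1-x-t)_+^2-\tfrac43\,t(x-t).
\end{align*}
\end{lemma}

\begin{proof}
\emph{Step 1: a description of $\Xi_x$.} We say that the cross $\{c+(\pm s,\pm s):0\le s\le r\}$ has arm $r$. Each unit dyadic square contributes to $\Xi_x$ a cross of arm $(1-x)/2$, which we call \emph{small}. A dyadic square of side $\ell\ge2$ contributes a cross of arm $\ell/4$.

Call a vertex of the unit grid \emph{marked} if it is the center of a dyadic square, necessarily of side at least $2$. Call the cross of arm $1/2$ centered at a marked vertex \emph{large}. Every grid vertex that lies on a diagonal of a dyadic square, and in its interior, is marked. This follows by induction on the side, since such a vertex is either the center or lies on a diagonal and in the interior of a child. For $\ell\ge4$ the arm $\ell/4$ is an integer, so the corresponding cross is covered by large crosses. For $\ell=2$ it is a large cross itself. Conversely, every large cross lies in $\Xi_x$. Thus $\Xi_x$ is the union of the small and the large crosses.

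Let $S$ be the unit dyadic square that contains the center of $K$. The position of that center in $S$ is uniform, and independent of the positions of $S$ in its ancestors. A given corner of $S$ is the center of the ancestor of side $2^k$ for exactly one of the $4^k$ equally likely positions of $S$ in that ancestor. It is therefore marked with probability $\sum_{k\ge1}4^{-k}=1/3$. Two adjacent corners cannot both be marked: if the origin is placed at a vertex of the grid of side $2$, the two coordinates of a marked vertex have the same parity.

\emph{Step 2: the crosses that meet $K$.} Choose coordinates such that $S=[-1/2,1/2]^2$ and $K=z+[-t/2,t/2]^2$. By symmetry we may condition on $z$ lying in the triangle $\{|z_2|<z_1<1/2\}$, which has area $1/4$. Put $\eta=(1-x+t)/2\in[t/2,1/2]$.

All points of $K$ have sup-norm less than $(1+t)/2\le(1+x)/2\le1$. Hence $K$ can only meet the small cross of $S$ and the large crosses at the corners of $S$. Let $s=(z_1-t/2)_+$.
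\begin{itemize}
\item The small cross meets $K$ if and only if $z_1\le\eta$ and $z_1-|z_2|\le t$. Necessity is clear. If both conditions hold, then $(s,s)$ or $(s,-s)$ is a common point.
\item A large cross at a left corner of $S$ can meet $K$ only if $z_1\le t/2$. Then $K$ contains the origin and meets the small cross anyway.
\item A large cross at $(1/2,1/2)$ meets $K$ if and only if $z_1-z_2\le t$. If this holds, $(s,s)$ is a common point. Conversely, the points $p$ of this cross satisfy $p_1=p_2$ or $p_1+p_2=1$. If $K$ meets the first line, then $z_1-z_2\le t$. If it meets the second, then $z_1+z_2+t\ge1>2z_1$, with the same conclusion.
\item Likewise, a large cross at $(1/2,-1/2)$ meets $K$ if and only if $z_1+z_2\le t$.
\end{itemize}

\emph{Step 3: areas.} For $z_1\le\eta$, the square $K$ misses $\Xi_x$ if and only if $z_1-|z_2|>t$, whatever the marks. These $z$ form a set of area $(\eta-t)_+^2$. For $z_1>\eta$, the values of $z_2$ for which $K$ misses $\Xi_x$ form an interval. Its length is $2z_1-t$ if one of the two right corners is marked, which has probability $2/3$, and $2z_1$ otherwise. Therefore
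\begin{align*}
V(t,x)=4\Bigl\{(\eta-t)_+^2+\int_\eta^{1/2}\bigl(2z_1-\tfrac23t\bigr)\dd z_1\Bigr\}
=4(\eta-t)_+^2+1-4\eta^2-\tfrac83\,t\bigl(\tfrac12-\eta\bigr),
\end{align*}
which is the stated expression.
\end{proof}

\begin{lemma}\label{lem:triangle}
For a stationary sequence, $P_n\le P_{n+m}+P_m$ whenever $2m\le n$.
\end{lemma}

\begin{proof}
Let $\alpha=\inf\{j\ge1:X_{-j}\ge X_0\}$ and $\beta=\inf\{j\ge1:X_j>X_0\}$, both possibly infinite. The number of intervals of $k$ sites whose leftmost maximizer is $0$ equals
\begin{align*}
w(k)=\min\{k,\alpha,\beta,(\alpha+\beta-k)_+\}.
\end{align*}
By stationarity, $P_k(B)=\E[w(k);X_0\in B]$ for Borel sets $B$. It remains to check that $w(n)\le w(n+m)+w(m)$. This is trivial if $w(n)=0$. Otherwise $\alpha+\beta>n\ge2m$, so $w(m)=\min\{m,\alpha,\beta\}$. The claim follows because $w$ is $1$-Lipschitz and takes values between $0$ and $\min\{\alpha,\beta\}$.
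\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Let $Z$ take values in $[-\infty,\infty]$ and be such that $h(Z)$ has law $G$. Let $\gamma$ be the restriction of the law of $Z$ to $\IR$. Mass at an infinite value of $Z$ corresponds to an atom of $G$ at the fixed point of $(\phi_s)$, and does not affect any of the three conditions. We show that each of them is equivalent to
\begin{align}\label{eq:w}
\gamma(\mathrm{d}x)=\e^{-x}w(x)\dd x\quad\text{for some nondecreasing }w\ge0.
\end{align}

If (i) holds and $\nu$ is the restriction of the law of $Y$ to $\IR$, then \eqref{eq:w} holds with $w(x)=\int_{(-\infty,x]}\e^y\nu(\mathrm{d}y)$. Conversely, \eqref{eq:w} forces $w(-\infty)=0$, because $\gamma$ is finite. Then $\gamma$ is the convolution of the exponential law with $\nu(\mathrm{d}y)=\e^{-y}\dd w(y)$, which gives (i).

In (ii), necessarily $\psi(t)=\Prob(Z\le-\log t)$. This function is convex if and only if it is locally absolutely continuous with a nondecreasing derivative. That is \eqref{eq:w}, with $\psi'(t)=-w(-\log t)$.

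Condition (iii) says that the locally finite measure $\e^x\gamma(\mathrm{d}x)$ dominates each of its translates to the right. This holds if and only if its distributional derivative is nonnegative, which is again \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
For a finite set $\Lambda\subset\IZ^d$, let $\tau(\Lambda)$ be the lexicographically first site at which the maximum over $\Lambda$ is attained. If $0\in\Lambda'\subseteq\Lambda$ and $\tau(\Lambda)=0$, then $\tau(\Lambda')=0$. Let $U$ be uniform on $[0,1)^d$ and independent of the field, and take integer parts coordinatewise. By stationarity, for a Borel set $B$,
\begin{align*}
P_n(B)=\sum_{i\in Q_n}\Prob\{X_i\in B,\ \tau(Q_n)=i\}=n^d\,\Prob\{X_0\in B,\ \tau(Q_n-\lfloor nU\rfloor)=0\}.
\end{align*}
When $n$ grows by one, each coordinate of $\lfloor nU\rfloor$ grows by zero or one. The cubes $Q_n-\lfloor nU\rfloor$ therefore increase with $n$, and all contain $0$. Hence $P_n(B)/n^d$ is nonincreasing in $n$.
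\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
We extract a one-parameter semigroup from the sets $\Sigma_\lambda$. This technique is familiar from the theory of operator-selfdecomposable laws \citep{Urbanik1972}. Identify $x\mapsto ax+b$ with the matrix $\bigl(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\bigr)$, let $\|\cdot\|$ be the operator norm, and put $\lambda=d\log2$.

By Lemma~\ref{lem:semigroup}~(ii), the sequence $T_n^{-1}T_{2n}$ is relatively compact. It does not converge to $\id$, since the normalization is not slowly varying. It thus converges to some $A\ne\id$ along a subsequence. Put $c=\log(1+\|A-\id\|)>0$.

Fix $N\in\IN$ and apply Lemma~\ref{lem:semigroup}~(ii) to consecutive members of $\lfloor2^{j/N}n\rfloor$, $j=0,\dots,N$. Passing to a further subsequence, we obtain $A=A_1\cdots A_N$ with all $A_j\in\Sigma_{\lambda/N}$. Since
\begin{align*}
1+\|A-\id\|\le\prod_{j=1}^N(1+\|A_j-\id\|),
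\end{align*}
one of the factors, say $B_N$, satisfies $\varepsilon_N:=\|B_N-\id\|\ge c/N$. By Lemma~\ref{lem:semigroup}~(i), $\varepsilon_N\to0$.

Along a subsequence of $N$, the matrices $(B_N-\id)/\varepsilon_N$ converge to a matrix $W\ne0$ with vanishing second row. For $s\ge0$,
\begin{align*}
B_N^{\lfloor s/\varepsilon_N\rfloor}\to\exp(sW)\qquad\text{and}\qquad\lfloor s/\varepsilon_N\rfloor\,\lambda/N\le s\lambda/c.
\end{align*}
Lemma~\ref{lem:semigroup}~(i) now gives $\exp(sW)\in\Sigma_{s\lambda/c}$. Thus $\phi_s:=\exp(scW/\lambda)$ satisfies
\begin{align}\label{eq:flow}
\phi_s\in\Sigma_s,\qquad s\ge0.
\end{align}
The group $(\phi_s)$ is the flow of an affine vector field $v(x)=\xi x+\zeta$ that is not identically zero.

Suppose that $v(x)<0$. Then $\phi_{-s}(x)>x$ for $s>0$, while the stochastic order in \eqref{eq:flow} gives $G\{\phi_{-s}(x)\}\le G(x)$. So $G$ puts no mass on $(x,\phi_{-s}(x)]$. Countably many such intervals cover $\{v<0\}$, and hence $G$ is concentrated on $\{v\ge0\}$. As $G$ is nondegenerate, there is $\mu$ with $\sigma:=v(\mu)>0$. Solving the differential equation of the flow yields $\phi_s(\mu)=\mu+\sigma(\e^{\xi s}-1)/\xi$. Therefore $(\phi_s)$ is the group associated with the law $H$ in \eqref{eq:gev}, and $I_H=\{v>0\}$. By \eqref{eq:flow} and Proposition~\ref{prop:equiv}, $G$ is a Pareto mixture with respect to $H$.

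If $a_n$ is constant, all the maps $B_N$ are translations, so $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $x\ge t$ and $u=t/x$. Exactly one side length $\ell$ of the dilated system lies in $[x,2x)$, and $y=x/\ell$ has density $1/(y\log2)$ on $(1/2,1]$. The construction of $\Xi_x$ commutes with a simultaneous dilation of space and height. Conditioning on $\ell$ and using Lemma~\ref{lem:void}, we get
\begin{align*}
\Prob(\Xi_x\cap K=\emptyset)=\frac1{\log2}\int_{1/2}^1V(uy,y)\frac{\mathrm{d}y}{y},
\end{align*}
where
\begin{align*}
V(uy,y)=2(1-u)y-(1-u)^2y^2-\tfrac43u(1-u)y^2+\{1-(1+u)y\}_+^2.
\end{align*}
The first three terms contribute
\begin{align*}
(1-u)-\tfrac38(1-u)^2-\tfrac12u(1-u)=\frac{(1-u)(5-u)}8
\end{align*}
to the integral. With $w=(1+u)y$, the last term contributes
\begin{align*}
\int_{(1+u)/2}^1\frac{(1-w)^2}{w}\dd w=\log\frac2{1+u}-\frac{(1-u)(5-u)}8.
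\end{align*}
Hence $\Prob(\Xi_x\cap K\ne\emptyset)=\log_2(1+t/x)$. Finally, $\{\cM(K)>x\}$ is the increasing limit of the events $\{\Xi_{x'}\cap K\ne\emptyset\}$ as $x'\downarrow x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
It suffices to treat $d=2$, since a planar field can be extended to $\IZ^d$ by making it constant in the other coordinates. The field $\log\cM(i+[0,1]^2)$, $i\in\IZ^2$, is stationary, and it is real-valued by Theorem~\ref{thm:gauss}. Its maximum over $Q_n$ is $\log\cM([0,n]^2)$. By the same theorem, this maximum minus $\log n$ has the density
\begin{align*}
g(y)=\frac1{(1+\e^y)\log2}=\frac{\e^{-y/2}}{2\log2}\cdot\frac1{\cosh(y/2)},\qquad y\ge0.
\end{align*}
The function $1/\cosh(y/2)$ decreases from $1$ to $0$, so it is the survival function of a law on $(0,\infty)$. Let $R$ be the renewal measure of this law, including the unit atom at $0$. Decomposing according to the last renewal in $[0,y]$ gives
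\begin{align*}
\int_{[0,y]}\frac{R(\mathrm{d}s)}{\cosh\{(y-s)/2\}}=1,\qquad y\ge0.
\end{align*}
The measure $\nu(\mathrm{d}s)=(\log2)\,\e^{-s/2}R(\mathrm{d}s)$ therefore satisfies $(g*\nu)(y)=\frac12\e^{-y/2}$ for $y\ge0$. Integrating over $y$ shows that $\nu$ is a probability measure. Let $\Delta$ have law $\nu$ and be independent of $\cM$, and put
\begin{align*}
X_i^*=\tfrac12\bigl\{\log\cM(i+[0,1]^2)+\Delta\bigr\}.
\end{align*}
Then $2M_n^*-\log n$ has the density $g*\nu$, which is the density of $2E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimone}]
For the unit exponential law, $\Sigma_\lambda$ consists of translations by amounts in $[0,\lambda]$. Indeed, let $A(x)=ax+b$ lie in $\Sigma_\lambda$. The inequality $AG\le\e^\lambda G$ forces $b\ge0$ and $a\le1$, and the stochastic order forces $a\ge1$. Comparing densities then gives $b\le\lambda$.

Suppose that the normalization is not slowly varying. By Lemma~\ref{lem:semigroup} and a diagonal argument, there is a subsequence along which $T_n^{-1}T_{\lfloor tn\rfloor}$ converges, for every rational $t>0$, to a translation by some $\theta(t)$. Here $\theta(1)<\theta(2)$, and $0\le\theta(t)-\theta(s)\le\log(t/s)$ for $s<t$. The function $\theta$ is not constant on one of the intervals $[1,3/2]$ and $[3/2,2]$. In that interval, choose a rational $t$ at which $\theta$ lies strictly between its values at the endpoints. Then
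\begin{align*}
\theta(t/2)<\theta(t)<\theta(3t/2).
\end{align*}

Apply Lemma~\ref{lem:triangle} to the integers $\lfloor tn\rfloor$ and $\lfloor tn/2\rfloor$. Their sum differs from $\lfloor3tn/2\rfloor$ by at most one, which is negligible in total variation by Lemma~\ref{lem:dom}. Mapping by $T_n^{-1}$ and passing to the limit, we find that the law of $E+\theta(t)$ is at most the sum of the laws of $E+\theta(3t/2)$ and $E+\theta(t/2)$. On the interval $(\theta(t),\theta(3t/2))$ this reads $\e^{\theta(t)-x}\le\e^{\theta(t/2)-x}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:splice}]
\emph{Step 1: the construction.} For $k\ge1$, let $J_k$ be the middle third of $[k^4,(k+1)^4]$. Its length, and its distance from either endpoint of that interval, are at least $k^3$. Let $\Pi_k$ be a homogeneous Poisson process on $\IR^d$. Choose its intensity so small that, for each of the finitely many $n$ with $y_n\le(k+1)^4$, the cube $Q_n$ lies in a single Voronoi cell of $\Pi_k$ with probability at least $1-2^{-k}$.

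To each point $p\in\Pi_k$ attach a copy $X^{*p}$ of the field in Corollary~\ref{cor:exp}, a copy $Y^p$ of $Y_k$, and a variable $\Theta^p$ that is uniform on $J_k$. The Poisson processes and all these marks are independent. For a site $i$ in the Voronoi cell of $p\in\Pi_k$, set
\begin{align*}
X_i^{(k)}=X^{*p}_{i-\lfloor p\rfloor}+Y^p,\qquad\Theta_i^{(k)}=\Theta^p.
\end{align*}
For $k\ge2$, call the value $X_i^{(k)}$ \emph{retained} if $\Theta_i^{(k-1)}<X_i^{(k)}\le\Theta_i^{(k)}$. Let $X_i'$ be the supremum of the retained values at $i$, with $\sup\emptyset=-\infty$.

To adjust the margin, put $L(x)=\lceil\exp(x_+^2)\rceil$ and take an independent Poisson process of points $(p,x)\in\IZ^d\times\IR$ with intensity $\rho\e^{-\rho x}L(x)^{-d}\dd x$ at each site $p$. Let $Z_i$ be the largest $x$ among the points $(p,x)$ with $i\in p+Q_{L(x)}$. Then $\Prob(Z_i\le x)=\exp(-\e^{-\rho x})$. We define
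\begin{align*}
X_i=\max(X_i',Z_i).
\end{align*}
The restrictions of all the marked Poisson processes to the unit cubes $j+[0,1)^d$, $j\in\IZ^d$, form an iid family, and the construction commutes with lattice translations. So $(X_i)$ is a factor of iid.

\emph{Step 2: the margin.} Since $X_0^{(k)}\eqd Y_k+E$, we have $\Prob(X_0^{(k)}>x)\le\e^{k-x}$. Retained values of layer $k$ lie between $(k-1)^4$ and $(k+1)^4$. For $m^4\le x<(m+1)^4$ it follows that
\begin{align*}
\Prob(X_0'>x)\le\e^{m-x}+\e^{m+1-x}+\sum_{k\ge m+2}\e^{k-(k-1)^4}=O(\e^{m-x}).
\end{align*}
This is $o(\e^{-\rho x})$, because $m\le x^{1/4}$ and $\rho<1$. Hence $X_0$ is finite and $\Prob(X_0>x)\sim\e^{-\rho x}$. Only finitely many values at $0$ are retained, so $X_0$ equals $Z_0$ or one of the $X_0^{(k)}$. These variables have no atoms, and thus the margin is continuous.

\emph{Step 3: the maximum.} Write $y=y_n$ and $m=m(n)$, so that $m^4\le y<(m+1)^4$. With probability at least $1-2^{1-m}$, the cube $Q_n$ lies in a single cell of $\Pi_k$ for every $k\ge m$. We condition on the processes $\Pi_k$ and work on this event. The variables $M^{(k)}=\max_{i\in Q_n}X_i^{(k)}$, $k\ge m$, are then distributed as $y+Y_k+E$. The threshold $\Theta_i^{(m)}$ takes a single value $\Theta$ on $Q_n$, which is uniform on $J_m$ and independent of them. Each of the following events has probability tending to one.
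\begin{enumerate}[label=(\alph*)]
\item No value of a layer $k\ge m+2$ is retained in $Q_n$. Such a value would exceed $\min J_{k-1}\ge y+(k-1)^3$, and $\sum_{k\ge m+2}\e^{k-(k-1)^3}\to0$.
\item $|M^{(m)}-y|<m^2$ and $|M^{(m+1)}-y|<m^2$, because $|Y_k|\le k$.
\item $|\Theta-y|>m^2$, because $J_m$ has length at least $m^3$.
\item $\max_{i\in Q_n}Z_i\le y/2$. The probability of the complement is at most
\begin{align*}
\int_{y/2}^\infty\{1+n/L(x)\}^d\rho\e^{-\rho x}\dd x,
\end{align*}
and $L(y/2)\ge n$ for large $n$.
\end{enumerate}
In addition, and deterministically, all thresholds of layers $k\le m-1$ are at most $y-(m-1)^3$, and those of layer $m+1$ are at least $y+(m+1)^3$.

Let $n$ be so large that $(m-1)^3>m^2$ and $y/2>m^2$, and suppose that (a)--(d) hold. The layers $k\le m-1$ and the field $Z$ then stay below $y-m^2$ on $Q_n$. If $\Theta>y+m^2$, the value $M^{(m)}$ is retained and no value of layer $m+1$ is, so $M_n=M^{(m)}$. If $\Theta<y-m^2$, the value $M^{(m+1)}$ is retained and exceeds all retained values of layer $m$, so $M_n=M^{(m+1)}$. The assertion follows with $p_n=\Prob(\Theta>y)$.
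\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
For (i), let $G$ be the law of $h(Y+E)$. We have $T_n=\phi_{y_n}$, so $T_n^{-1}T_{2n}=\phi_{(\log2)/2}\ne\id$ and the normalization is not slowly varying. For any field $(X_i)$,
\begin{align}\label{eq:transfer}
T_n^{-1}\Bigl\{\max_{i\in Q_n}h(X_i)\Bigr\}=h(M_n-y_n).
\end{align}
Take $X_i=Y+X_i^*$, with $Y$ independent of the field in Corollary~\ref{cor:exp}. Then $(h(X_i))$ is stationary and real-valued, and the right-hand side of \eqref{eq:transfer} has law $G$ for every $n$.

Next take $(X_i)$ from Proposition~\ref{prop:splice}, with $Y_m=\max\{-m,\min(Y,m)\}$ and any $\rho$. Then $M_n-y_n$ converges in law to $Y+E$ in the compact space $[-\infty,\infty]$. The map $h$ is continuous on this space and $h(Y+E)$ is almost surely finite. By \eqref{eq:transfer}, the field $(h(X_i))$ satisfies \eqref{eq:central}. It is a factor of iid with continuous margin.

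For (ii), let $Y$ have law $G$ and apply Proposition~\ref{prop:splice} with $Y_m=\max\{-m,\min(\sqrt m\,Y,m)\}$. Both $(Y_m+E)/\sqrt m$ and $(Y_{m+1}+E)/\sqrt m$ converge to $Y$. Hence \eqref{eq:central} holds with $b_n=y_n$ and $a_n=\sqrt{m(n)}$ for large $n$. Since $a_n\to\infty$, $a_{2n}/a_n\to1$ and $b_{2n}-b_n$ is constant, this normalization is slowly varying.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distortion}]
Assume (i), and transform the margin to the standard Gumbel law $\Lambda$. This does not change the copulas, and
\begin{align*}
\Prob(M_n\le x+\log r_n)=\delta_n\{\Lambda(x)^{1/r_n}\}\to D\{\Lambda(x)\},\qquad x\in\IR.
\end{align*}
So \eqref{eq:central} holds with $G=D\circ\Lambda$, $a_n=1$ and $b_n=\log r_n$, and the normalization is not slowly varying. By Theorem~\ref{thm:types} and Proposition~\ref{prop:equiv}, there are $\sigma>0$ and a convex $\psi_0$ such that $D(\e^{-t})=\psi_0(t^{1/\sigma})$ for $t>0$. Continuity of $D$ shows that $\psi_0$ extends to a convex generator. Put $\rho=\min(\sigma,1)$ and $\psi(t)=\psi_0(t^{\rho/\sigma})$. As a convex nonincreasing function of a concave function, $\psi$ is a convex generator, and (ii) holds.

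Now assume (ii). Replacing $(\psi(t),\rho)$ by $(\psi(\sqrt t),\rho/2)$ if necessary, we may suppose that $\rho<1$. By Proposition~\ref{prop:equiv}, $\psi(\e^{-x})$ is the distribution function of $Y+E$ for some real-valued $Y$. Apply Proposition~\ref{prop:splice} with this $\rho$ and with $Y_m=\max\{-m,\min(Y,m)\}$. Let $F$ be the margin of the resulting field, and put $r_n=n^{\rho/2}$ and $u_n(x)=F(x+y_n)^{r_n}$. For every $x\in\IR$,
\begin{align*}
u_n(x)\to\exp(-\e^{-\rho x})\qquad\text{and}\qquad\delta_n\{u_n(x)^{1/r_n}\}=\Prob(M_n\le x+y_n)\to\psi(\e^{-x}).
\end{align*}
Given $u=\exp(-\e^{-\rho x})$ and $\varepsilon>0$, we have $u_n(x-\varepsilon)<u<u_n(x+\varepsilon)$ for large $n$. Monotonicity of $\delta_n$ and continuity of $\psi$ yield $\delta_n(u^{1/r_n})\to\psi(\e^{-x})=D(u)$. A quantile transformation produces any prescribed continuous margin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
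Write $T_N^*(x)=a_N^*x+b_N^*$. If $N\to\infty$ and $N'/N\to v\in(0,\infty)$, the maximum of $N'$ of the iid variables, normalized by $T_N^*$, converges to $H^v=\phi_{\log v}H$. By convergence to types, $(T_N^*)^{-1}T_{N'}^*\to\phi_{\log v}$.

Assume (i). A convex body $K$ of volume $|K|$ has $N(nK)\sim|K|n^d$, so
\begin{align}\label{eq:volume}
(T_{n^d}^*)^{-1}\{M(nK)\}\indist\phi_{\log|K|}G.
\end{align}
Taking nested balls shows that $\phi_sG$ is stochastically at least as large as $G$ for $s\ge0$. As in the proof of Theorem~\ref{thm:types}, $G$ is therefore concentrated on the closure of $I_H$. Define the nonincreasing function $\psi(v)=G\{h(-\log v)\}$, so that $G=\psi(-\log H)$ on $I_H$. With $u_n=T_{n^d}^*\{h(0)\}$, \eqref{eq:volume} gives
\begin{align*}
\Prob\{M(nK)\le u_n\}\to\psi(|K|)
\end{align*}
whenever $\psi$ is continuous at $|K|$.

Fix $k\in\IN$. By a cap of a closed ball we mean its intersection with an open half-space. Since $d\ge2$, there is $c_k>0$ such that, for $0<\varepsilon\le c_kv$, a ball $B$ of volume $v+k\varepsilon$ has $k$ pairwise disjoint caps $C_1,\dots,C_k$ of volume $\varepsilon$ each. For $J\subseteq\{1,\dots,k\}$, the set $K_J=B\setminus\bigcup_{j\notin J}C_j$ is a convex body of volume $v+|J|\varepsilon$. Consider the event that the field exceeds $u_n$ somewhere in each $nC_j$ but nowhere in $nK_\emptyset$. By inclusion--exclusion, its probability is $\sum_J(-1)^{|J|}\Prob\{M(nK_J)\le u_n\}$. Letting $n\to\infty$, we obtain
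\begin{align*}
\sum_{j=0}^k(-1)^j\binom kj\psi(v+j\varepsilon)\ge0
\end{align*}
for all but countably many $v\ge\varepsilon/c_k$. Integrate against a nonnegative smooth function with compact support in $(0,\infty)$, divide by $\varepsilon^k$, and let $\varepsilon\to0$. This shows that $(-1)^k\psi^{(k)}\ge0$ in the sense of distributions, for every $k$. Hence $\psi$ agrees almost everywhere with a completely monotone function. Being monotone, it agrees with it everywhere. This proves (ii).

Assume (ii). By Bernstein's theorem, $\psi(t)=\E\exp(-t\e^Y)$ for $t>0$, where $Y$ takes values in $[-\infty,\infty]$. Then $G\{h(x)\}=\psi(\e^{-x})=\Prob(Y+\Gamma\le x)$ for all $x\in\IR$, which gives (iii).

Assume (iii). Let $F$ be the margin of the iid sequence, and let $q(x)=F^{-1}\{\exp(-\e^{-x})\}$, with $F^{-1}$ the quantile function. Convergence of quantiles gives
\begin{align}\label{eq:quantile}
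(T_N^*)^{-1}\{q(x+\log N)\}\to h(x),\qquad x\in\IR,
\end{align}
and this is locally uniform by monotonicity. Let $(\Gamma_i)$ be iid standard Gumbel variables independent of $Y$. On $\{Y\in\IR\}$, put $X_i=q(Y+\Gamma_i)$. The maximum over any $N$ sites is then distributed as $q(Y+\Gamma+\log N)$, and \eqref{eq:quantile} gives the required conditional limit.

It remains to define the field when $Y$ is infinite. Since $G$ is a law on $\IR$, the value $Y=-\infty$ can have positive probability only if $\xi>0$, and $Y=\infty$ only if $\xi<0$. Put $X_i=x_0$ for all $i$, where $x_0=0$ in the first case and $x_0$ is the upper endpoint of $F$, which is finite, in the second. In the Fr\'echet and Weibull domains of attraction, $x_0$ is an admissible centering constant, and with this centering the finite endpoint of the limit law is $0$ \citep[Propositions~1.11 and~1.13]{Resnick1987}. By convergence to types, $(T_N^*)^{-1}(x_0)$ tends to the finite endpoint of $I_H$, which is $h(Y+\Gamma)$ on this event. The resulting field is exchangeable and satisfies (i).
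\end{proof}

\end{document}
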